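\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}

\title{Totally real fields with an infinite $p$-class field tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every odd prime $p$, we construct $\gg X^{\frac{1}{8p}}/(\log X)^2$ totally real number fields of degree $9$ and discriminant less than $X$ whose $p$-class field tower is infinite. Earlier constructions valid for all $p$ gave totally real fields whose degree grows with $p$. Our fields have class groups of $p$-rank at least $8$, and arise by specializing torsion in the Jacobian of a curve attached to Letac's ideal solution of the Prouhet--Tarry--Escott problem. We also show that infinite $p$-class field towers occur in every signature of degree at least $6p^4$.
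\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the question of whether totally real number fields of one fixed degree can have an infinite $p$-class field tower for arbitrarily given $p$. We show that degree $9$ suffices.

\begin{theorem}
\label{main}
Let $n>1$ be odd. There are $\gg X^{\frac{1}{8n}}/(\log X)^2$ totally real number fields $k$ of degree $9$ with $\Disc(k)<X$ and
\begin{align*}
(\Z/n\Z)^8\subset \Cl(k).
\end{align*}
Each of them has an infinite $p$-class field tower for every prime $p$ dividing $n$.
\end{theorem}

To our knowledge, no bound independent of $p$ was previously available for the least degree of a totally real field with an infinite $p$-class field tower. The standard way to produce such a tower is the theorem of Golod and Shafarevich \cite{GS}, in the following refined form \cite[Th.~3]{Roq}: a number field $k$ with $r_1$ real and $r_2$ complex places has an infinite $p$-class field tower if
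\begin{align}
\label{GSineq}
\rk_p\Cl(k)\geq 2+2\sqrt{r_1+r_2+\delta},
\end{align}
where $\delta=1$ if $k$ contains a primitive $p$th root of unity and $\delta=0$ otherwise. Genus theory supplies totally real cyclic fields of degree $p$ satisfying \eqref{GSineq}. To keep the degree $d$ bounded, however, one needs a large $p$-rank in a degree prime to $p$.

The general result of this kind is due to Nakano \cite{Nak85}, who, following Azuhata and Ichimura \cite{AI}, obtained $n$-rank at least $r_2+1$ for every $n$ and every signature. This gives \eqref{GSineq} once $r_2$ exceeds roughly $2\sqrt d$, but for totally real fields it gives rank $1$. For general $n$, the totally real case has been improved to rank $2$ in degree $3$ by Nakano \cite{Nak86}, and to ranks $3$ and $5$ in degrees $4$ and $6$ by J.~Gillibert and P.~Gillibert \cite{GG} (the last for $n$ prime to $6$). None of these bounds reaches \eqref{GSineq}. Levin \cite{Levin} improved on Nakano's bound for $d\geq n^2$, using fields with at most two real places. A survey is given in \cite{GLsurvey}. We obtain $n$-rank $d-1$ for totally real fields of every degree $d\leq 10$ and of degree $12$, together with new bounds for fields with complex places (Corollary~\ref{ranks}).

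For quadratic fields and odd $p$, a $p$-rank of $3$ already forces an infinite tower, by work of Koch and Venkov \cite{KV} and Schoof \cite{Schoof}. Infinite families of real quadratic fields with this rank were found for $p=3$ by Craig \cite{Craig} and for $p=5$ by Mestre \cite{Mestre}. Our method does not decide whether degree $2$ suffices for every $p$. In another direction, Hajir, Maire, and Ramakrishna \cite{HMR} constructed infinite $p$-class field towers over fields ramified only at $p$ and $\infty$.

If the prime is fixed and the degree grows, we can treat all but finitely many signatures.

\begin{theorem}
\label{large}
Let $p$ be a prime, and let $r_1,r_2\geq 0$ be integers with $d=r_1+2r_2\geq 6p^4$. Then infinitely many number fields of signature $(r_1,r_2)$, with Galois closure of group $S_d$, have an infinite $p$-class field tower.
\end{theorem}

To prove Theorem \ref{main} we use the specialization method of Levin \cite{Levin}, Gillibert and Levin \cite{GL}, and Bilu and Gillibert \cite{BG}, which converts rational torsion in a Jacobian into ideal classes at the cost of the unit rank. For totally real fields of degree $d$ the steps are
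\begin{multline*}
\text{ideal Prouhet--Tarry--Escott solution of size $d$}\\
\longrightarrow (\Z/n\Z)^{2d-2}\subset \Jac(C)(\Q)\longrightarrow (\Z/n\Z)^{d-1}\subset\Cl(k).
\end{multline*}
Here, for $2d$ distinct integers $a_1,\ldots,a_d,b_1,\ldots,b_d$, we put
\begin{align}
\label{FG}
F(x)=\prod_{i=1}^d(x-a_i),\qquad G(x)=\prod_{i=1}^d(x-b_i),
\end{align}
and $C$ is the curve
\begin{align}
\label{curve}
C:\ y^n=\frac{F(x)}{G(x)},
\end{align}
on which $y$ has degree $d$. Curves of this shape were used in \cite{GG}, with the zeros and poles forming two orbits of a finite subgroup of $\mathrm{PGL}_2(\Q)$.

The torsion in $\Jac(C)$ is present for any choice of the $a_i$ and $b_j$. The difficulty lies at the primes dividing the $d^2$ differences $a_i-b_j$, where the ideals that should be $n$th powers can fail to be so in every fiber of $y$. This difficulty disappears when $F-G$ is constant, that is, when the $a_i$ and $b_j$ form an ideal solution of the Prouhet--Tarry--Escott problem. In that case $y$ is totally ramified over $1$, while its fiber over $0$ consists of $d$ real points. We specialize $y$ to rational numbers that are close to $1$ at the bad primes and close to $0$ at the real place. The outcome is the next theorem.

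\begin{theorem}
\label{PTE}
Let $d\geq 2$, and let $F$ and $G$ be as in \eqref{FG}. Assume the following.
\begin{enumerate}
\item The polynomial $F-G$ is constant.\label{h1}
\item The polynomial $\Delta(s)=\prod_{F'(\xi)=0}(s-F(\xi))$ is not a square in $\Qbar[s]$.\label{h2}
\end{enumerate}
Let $n>1$ and $r_2\in\{0,\lfloor d/2\rfloor\}$. Then there are $\gg X^{\frac{1}{n(d-1)}}/(\log X)^2$ number fields $k$ of degree $d$ with exactly $r_2$ complex places, $|\Disc(k)|<X$, and
\begin{align*}
\rk_n\Cl(k)\geq d-1+r_2.
\end{align*}
\end{theorem}

Hypothesis \eqref{h2} is used only to count the fields. The inequality $d-1\geq 2+2\sqrt d$ first holds at $d=9$, and an ideal solution of size $9$ was found by Letac in 1942.

Section \ref{sHIT} collects what we need from Hilbert's Irreducibility Theorem. The local computation on the curve \eqref{curve} is carried out in Section \ref{slocal}, and Theorem \ref{PTE} is deduced in Section \ref{sPTE}. In Section \ref{ssol} we apply it to the known ideal solutions. Section \ref{slarge} contains a separate construction, by unramified covers, for fields of large degree. The two theorems on towers are proved in Section \ref{sfinal}.

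\section{Thin sets, Kummer covers, and ideal classes}
\label{sHIT}

For a number field $k$, we write $\OO_k$, $\Cl(k)$, and $\Disc(k)$ for its ring of integers, class group, and discriminant, and $\mu(k)$ for its group of roots of unity. The $p$-class field tower of $k$ is infinite if the maximal pro-$p$ extension of $k$ unramified at all places, archimedean ones included, has infinite degree. For a finite abelian group $A$, $\rk_nA$ is the largest $r$ such that $(\Z/n\Z)^r$ embeds in $A$. The height of a fraction in lowest terms is $H(u/v)=\max\{|u|,|v|\}$. Curves are smooth, projective, and geometrically irreducible, and number fields are counted up to isomorphism. Implied constants may depend on everything except $B$ and $X$.

We use thin sets in the sense of \cite[Ch.~3]{Serre}. If $C\to\PP^1$ is a nonconstant morphism over a number field $L$, then the $t\in L$ whose fiber is not the spectrum of a field form a thin subset of $L$. The intersection of a thin subset of $L$ with $\Q$ is thin in $\Q$ \cite[Prop.~3.2.1]{Serre}. Our counts come from \cite[Th.~1.2]{KL}, which rests on work of Stewart and Top.

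\begin{theorem}[Kulkarni--Levin]
\label{KLth}
Let $\phi:C\to\PP^1$ be a morphism of curves of degree $2$ over $\Q$. Fix a finite set $S$ of places of $\Q$, a thin set $\Omega\subset\Q$, and $\epsilon>0$. As $P\in C(\Qbar)$ runs over the points with
\begin{align*}
\phi(P)\in\Q\smallsetminus\Omega,\qquad |\phi(P)|_v<\epsilon\ \ (v\in S),\qquad H(\phi(P))\leq B,
\end{align*}
the fields $\Q(P)$ include $\gg B^2/(\log B)^2$ distinct quadratic fields.
\end{theorem}

Passing to discriminants extends this to higher degree.

\begin{corollary}
\label{count}
Let $\phi:C\to\PP^1$ be a morphism of curves of degree $d\geq2$ over $\Q$ whose geometric monodromy group is not contained in $A_d$. Fix a thin set $\Omega\subset \Q$, a finite set $S$ of places of $\Q$, and nonempty open sets $U_v\subset\Q_v$ for $v\in S$. As $P\in C(\Qbar)$ runs over the points with
\begin{align*}
\phi(P)\in\Q\smallsetminus\Omega,\qquad \phi(P)\in U_v\ \ (v\in S),\qquad H(\phi(P))\leq B,
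\end{align*}
the fields $\Q(P)$ include $\gg B^2/(\log B)^2$ nonisomorphic fields of degree $d$.
\end{corollary}

\begin{proof}
Write $t=\phi$, and let $D(t)$ be the discriminant of the minimal polynomial of a primitive element of $\Q(C)/\Q(t)$. By hypothesis $D(t)$ is not a square in $\Qbar(t)$, so $w^2=D(t)$ defines a curve. After enlarging $\Omega$, we may assume that whenever $\phi(P)\in\Q\smallsetminus\Omega$, the field $\Q(P)$ has degree $d$ and its discriminant equals $D(\phi(P))$ up to a nonzero square. By weak approximation, some $t_0\in\Q$ lies in every $U_v$. Apply Theorem \ref{KLth} to the function $t-t_0$ on $w^2=D(t)$, with the thin set $\Omega-t_0$ and with $\epsilon$ small. Since $H(t)\ll H(t-t_0)$, we obtain $\gg B^2/(\log B)^2$ fields $\Q(P)$ whose discriminants are distinct modulo squares.
\end{proof}

The following is a form of the specialization theorem of \cite{GL}. We state it with the local conditions left open, since we need to choose the real fiber ourselves, and we include the short proof.

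\begin{theorem}
\label{spec}
Let $\phi:C\to\PP^1$ be a morphism of curves of degree $d$ over $\Q$, and let $n>1$. Suppose that $\psi_1,\ldots,\psi_m\in\Q(C)^*$ generate a copy of $(\Z/n\Z)^m$ in $\Qbar(C)^*/(\Qbar(C)^*)^n$. Then there is a thin set $\Omega\subset\Q$ with the following property. If $\phi(P)\in\Q\smallsetminus\Omega$ and $k=\Q(P)$, then $[k:\Q]=d$ and $\psi_i(P)\in k^*$ for all $i$. If moreover each $\psi_i(P)\OO_k$ is the $n$th power of a fractional ideal, then
\begin{align*}
\rk_n\Cl(k)\geq m-\rk\OO_k^*.
\end{align*}
\end{theorem}

\begin{proof}
By Kummer theory, $\Q(C)(\psi_1^{1/n},\ldots,\psi_m^{1/n})$ is the function field of a curve $\tilde C$ over $\Q$, and the composite $\tilde C\to C\to\PP^1$ has degree $dn^m$. Let $L$ be a cyclotomic field containing all $n$th roots of all roots of unity of degree at most $d$. Let $\Omega$ consist of the $t\in\Q$ over which the fiber of $\tilde C_L\to\PP^1_L$ is not the spectrum of a field, together with the rational images of the zeros and poles of the $\psi_i$. This set is thin. If $\phi(P)\in\Q\smallsetminus\Omega$, then
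\begin{align*}
\left[Lk\left(\psi_1(P)^{1/n},\ldots,\psi_m(P)^{1/n}\right):L\right]=dn^m.
\end{align*}
Hence $[k:\Q]=d$, and the $\psi_i(P)$ generate a copy of $(\Z/n\Z)^m$ in $(Lk)^*/((Lk)^*)^n$. Every element of $\mu(k)$ is an $n$th power in $L$, so
\begin{align}
\label{indep}
\prod_i\psi_i(P)^{e_i}\in\mu(k)(k^*)^n\quad\Longrightarrow\quad n\mid e_i\text{ for all }i.
\end{align}

Now suppose that $\psi_i(P)\OO_k=\mathfrak a_i^n$ for all $i$, and let $N$ be the kernel of
\begin{align*}
(\Z/n\Z)^m\to\Cl(k),\qquad (e_i)\mapsto\prod_i[\mathfrak a_i]^{e_i}.
\end{align*}
For $(e_i)\in N$ we have $\prod_i\psi_i(P)^{e_i}=\eta\alpha^n$ with $\alpha\in k^*$ and $\eta\in\OO_k^*$, and $\eta$ is determined modulo $(\OO_k^*)^n$. By \eqref{indep}, the homomorphism $(e_i)\mapsto\eta$ embeds $N$ in
\begin{align*}
\OO_k^*/\mu(k)(\OO_k^*)^n\cong(\Z/n\Z)^{\rho},\qquad \rho=\rk\OO_k^*.
\end{align*}
Thus $N$ can be generated by $\rho$ elements. We may assume that $m\geq\rho$. Lifting these generators to $\Z^m$ and using the Smith normal form, we see that $(\Z/n\Z)^m/N$ contains $(\Z/n\Z)^{m-\rho}$.
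\end{proof}

\section{Polynomials with constant difference and $n$th powers of ideals}
\label{slocal}

Let $F$ and $G$ be as in \eqref{FG}, and suppose that $F-G=c$ is constant. Then $c$ is a nonzero integer. Put $Z=\{a_1,\ldots,a_d,b_1,\ldots,b_d\}$, and let $S_Z$ be the set of primes dividing the difference of two distinct elements of $Z$. For $t\in\Q$ with $t^n\neq0,1$, the equation $F(x)=t^nG(x)$ is equivalent to
\begin{align}
\label{fiber}
F(x)=s(t),\qquad\text{where}\quad s(t)=\frac{ct^n}{t^n-1},
\end{align}
and none of its roots lies in $Z$. A single congruence on $t$ at each prime of $S_Z$ controls all the factors of $F$ and $G$ at once.

\begin{theorem}
\label{local}
Let $t\in\Q$ satisfy $t^n\neq0,1$ and
\begin{align}
\label{cong}
\ord_q(t^n-1)>\ord_qc\qquad\text{for all }q\in S_Z.
\end{align}
Let $\theta$ be a root of \eqref{fiber}, and let $k=\Q(\theta)$. Then for all $z,z'\in Z$, the element $(\theta-z)/(\theta-z')$ generates the $n$th power of a fractional ideal of $k$.
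\end{theorem}

\begin{proof}
Let $\q$ be a prime of $k$ above the rational prime $q$. It is enough to show that the residue of $\ord_\q(\theta-z)$ modulo $n$ does not depend on $z\in Z$.

\textbf{Case 1}: $\ord_\q\theta<0$.

The elements of $Z$ are integers, so $\ord_\q(\theta-z)=\ord_\q\theta$ for every $z\in Z$.

\textbf{Case 2}: $\ord_\q\theta\geq0$.

Then $s(t)=F(\theta)$ is integral at $q$. If $q$ were in $S_Z$, then \eqref{cong} would give $\ord_qt=0$ and $\ord_qs(t)<0$. Hence $q\notin S_Z$, and the elements of $Z$ are distinct modulo $q$. The integers $\ord_\q(\theta-z)$, $z\in Z$, are therefore nonnegative, and at most one of them is positive. Since
\begin{align*}
\sum_{i=1}^d\ord_\q(\theta-a_i)-\sum_{i=1}^d\ord_\q(\theta-b_i)=n\ord_\q t,
\end{align*}
all of them are divisible by $n$.
\end{proof}

\section{Proof of Theorem \ref{PTE}}
\label{sPTE}

\begin{proof}[Proof of Theorem \ref{PTE}]
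We keep the notation of Section \ref{slocal}. As $F/G$ has a simple zero, \eqref{curve} defines a curve $C$ with $[\Qbar(C):\Qbar(x)]=n$. The function $y^n=F/G$ has degree $nd$ on $C$, so $\phi=y$ has degree $d$. Consider the $2d-2$ functions
\begin{align*}
\psi_z=\frac{x-z}{x-b_d},\qquad z\in Z\smallsetminus\{a_d,b_d\}.
\end{align*}
Suppose that $\prod_z\psi_z^{e_z}$ is an $n$th power in $\Qbar(C)$. By Kummer theory it equals $(F/G)^jh^n$ for some $j\in\Z$ and $h\in\Qbar(x)^*$. Comparing orders at $x=a_d$ gives $n\mid j$, and comparing orders at $x=z$ then gives $n\mid e_z$. Thus Theorem \ref{spec} applies with $m=2d-2$. Let $\Omega$ be the resulting thin set, enlarged to contain $0$ and $\pm1$.

We next check the hypothesis of Corollary \ref{count}. The minimal polynomial of $x$ over $\Q(y)$ is $F(x)-s(y)$, whose discriminant is $\pm d^d\Delta(s(y))$. By hypothesis \eqref{h2}, $\Delta$ has a root $s_0$ of odd multiplicity. Both $F$ and $F-c=G$ are squarefree, so $s_0\neq0,c$. The map $s:\PP^1\to\PP^1$ is branched only over $0$ and $c$. Hence $\Delta(s(y))$ has a zero of odd order, and the geometric monodromy group of $\phi$ is not contained in $A_d$.

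For $q\in S_Z$, let $U_q\subset\Q_q$ be the open neighborhood of $1$ defined by \eqref{cong}. The set $U_\infty$ depends on the signature. If $r_2=0$, we take $U_\infty=(0,\epsilon)$ with $\epsilon$ small. Since $F$ has $d$ simple real roots and $s(0)=0$, all roots of \eqref{fiber} are real for $t\in U_\infty$. If $r_2=\lfloor d/2\rfloor$, we take a short open interval with endpoint $1$, on the side where $s(t)\to-\infty$. Since $F$ is monic, \eqref{fiber} then has at most one real root for $t\in U_\infty$.

Let $t\in\Q\smallsetminus\Omega$ lie in $U_v$ for all $v\in S_Z\cup\{\infty\}$, let $\phi(P)=t$, and put $k=\Q(P)$. Then $k$ has degree $d$ and is generated by the root $\theta=x(P)$ of \eqref{fiber}. It has $r_2$ complex places and unit rank $d-r_2-1$. By Theorem \ref{local}, each $\psi_z(P)\OO_k$ is an $n$th power, and Theorem \ref{spec} gives
\begin{align*}
\rk_n\Cl(k)\geq(2d-2)-(d-r_2-1)=d-1+r_2.
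\end{align*}

By Corollary \ref{count}, the values $t$ with $H(t)\leq B$ yield $\gg B^2/(\log B)^2$ such fields. If $t=u/v$ in lowest terms, then $\theta$ is a root of $v^nF-u^nG\in\Z[x]$, a polynomial of degree $d$ with coefficients $O(B^n)$. Its discriminant is a nonzero multiple of $\Disc(k)$, so $|\Disc(k)|\ll B^{2n(d-1)}$. We finish by taking $B$ to be a small constant multiple of $X^{\frac{1}{2n(d-1)}}$.
\end{proof}

\section{Ideal solutions of the Prouhet--Tarry--Escott problem}
\label{ssol}

By Newton's identities, $F-G$ is constant if and only if
\begin{align}
\label{powersums}
\sum_{i=1}^da_i^j=\sum_{i=1}^db_i^j,\qquad j=1,\ldots,d-1.
\end{align}
Nontrivial integer solutions are known for $d\leq10$ and $d=12$; see \cite{BLP,CMSV} for their history. The table lists one of each size. The solution of size $9$ is Letac's, that of size $10$ is due to Borwein, Lison\v ek, and Percival, and that of size $12$ to Kuosa, Meyrignac, and Chen.

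\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|}
\hline
$d$ & $a_i$ & $b_i$\\
\hline
$2$ & $\pm1$ & $\pm2$\\
$3$ & $-3,1,2$ & $-a_i$\\
$4$ & $\pm\{3,11\}$ & $\pm\{7,9\}$\\
$5$ & $-8,-7,1,5,9$ & $-a_i$\\
$6$ & $\pm\{5,6,11\}$ & $\pm\{1,9,10\}$\\
$7$ & $-51,-33,-24,7,13,38,50$ & $-a_i$\\
$8$ & $\pm\{2,16,21,25\}$ & $\pm\{5,14,23,24\}$\\
$9$ & $-98,-82,-58,-34,13,16,69,75,99$ & $-a_i$\\
$10$ & $\pm\{99,100,188,301,313\}$ & $\pm\{71,131,180,307,308\}$\\
$12$ & $\pm\{22,61,86,127,140,151\}$ & $\pm\{35,47,94,121,146,148\}$\\
\hline
\end{tabular}
\end{center}
\medskip

Theorem \ref{main} needs only the row $d=9$. There \eqref{powersums} is trivial for even $j$, and for $j=1,3,5,7$ it says that
\begin{align*}
98^j+82^j+58^j+34^j=13^j+16^j+69^j+75^j+99^j.
\end{align*}
The common values are $272$, $1726976$, $13448398592$, and $114001607899136$.

\begin{lemma}
\label{nonsquare}
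Every row of the table satisfies hypothesis \eqref{h2} of Theorem \ref{PTE}.
\end{lemma}

\begin{proof}
The polynomial $\Delta$ is monic of degree $d-1$, which settles the case of even $d$. For $d=3,5,7,9$, the difference $q=\max a_i-\min a_i$ equals $5,17,101,197$, respectively. In each case $q$ is a prime larger than $d$, so $\Delta$ has $q$-integral coefficients. All other differences of the $a_i$ are smaller than $q$ in absolute value. Hence, modulo $q$, the polynomial $F$ has one double root and $d-2$ simple roots. Exactly one root of $F'$ modulo $q$, counted with multiplicity, is therefore a root of $F$. It follows that $\Delta$ has a simple root at $s=0$ modulo $q$, and so $\Delta$ is not a square.
\end{proof}

Theorem \ref{PTE} now yields the following.

\begin{corollary}
\label{ranks}
Let $n>1$, and let $2\leq d\leq10$ or $d=12$. There are $\gg X^{\frac{1}{n(d-1)}}/(\log X)^2$ number fields $k$ of degree $d$ with $|\Disc(k)|<X$ that are totally real (resp.\ have at most one real place) and satisfy
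\begin{align*}
\rk_n\Cl(k)\geq d-1\qquad\left(\text{resp. }\rk_n\Cl(k)\geq\left\lfloor\tfrac{3d}{2}\right\rfloor-1\right).
\end{align*}
\end{corollary}

For $d=2$ this is Yamamoto's theorem \cite{Yam}, with the count obtained in \cite{KL}. The totally real ranks for $d=3,4,6$ are those of \cite{Nak86,GG}, now with no condition on $n$. For totally imaginary fields of degrees $6$, $8$, and $12$, the corollary gives ranks $8$, $11$, and $17$. The ranks obtained in \cite{GG}, for Galois fields of these degrees, are $5$, $7$, and $11$.

\section{Unramified covers and fields of large degree}
\label{slarge}

No ideal solutions of large size are known, so Theorem \ref{large} requires another source of ideal classes. Following Mestre \cite{Mestre} and Bilu and Gillibert \cite{BG}, we specialize an unramified abelian cover and use class field theory. Nothing is then lost to units, but the degree must be large in terms of $n$. To control the signature, we choose the map to $\PP^1$ by weak approximation in a complete linear system.

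\begin{theorem}
\label{linear}
Let $n>1$ and $r\geq1$, and let $r_1,r_2\geq0$ be integers with
\begin{align*}
d=r_1+2r_2\geq(r+1)n(n-1).
\end{align*}
Then infinitely many number fields $k$ of signature $(r_1,r_2)$, with Galois closure of group $S_d$, satisfy $\rk_n\Cl(k)\geq r$.
\end{theorem}

We start from a classical cyclic cover.

\begin{lemma}
\label{cyclic}
There is a Galois cover of the $u$-line by a curve over $\Q$, with group $\Z/n\Z$, in which $u=0$ splits completely. It has $b\leq n$ branch points, each of which is a root of unity and is totally ramified.
\end{lemma}

\begin{proof}
For $n=2$, take $w^2=1+u^2$. For $n\geq3$, let $\zeta$ be a primitive $n$th root of unity, put $L=\Q(\zeta)$, and use $\zeta$ to identify $\mu_n$ with $\Z/n\Z$ over $L$. Let $\chi\in H^1(\Q(u),\Z/n\Z)$ be the corestriction from $L(u)$ of the Kummer class of $1-\zeta u$. The restriction of $\chi$ to $L(u)$ is the Kummer class of
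\begin{align*}
\prod_{a\in(\Z/n\Z)^*}(1-\zeta^au)^{a'},\qquad aa'\equiv1\pmod n.
\end{align*}
Pairing $a$ with $-a$ shows that the exponents sum to $0$ modulo $n$. So the cover defined by $\chi$ is totally ramified at the primitive $n$th roots of unity and unramified elsewhere. Finally, $1-\zeta u$ is an $n$th power in $L((u))$, so $\chi$ is trivial over $\Q((u))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Pull back the cover of Lemma \ref{cyclic} by $u\mapsto ju$ for $j=1,\ldots,r+1$, and let $\tilde C\to\PP^1$ be the fiber product of these covers. Their branch loci are disjoint. Hence $\tilde C$ is a curve, Galois over $\PP^1$ with group $(\Z/n\Z)^{r+1}$, and its nontrivial inertia groups are the $r+1$ factors. Let $A\cong(\Z/n\Z)^r$ be the subgroup of vectors with sum $0$, and put $C=\tilde C/A$. Each inertia group is a complement to $A$. Thus $\pi:\tilde C\to C$ is unramified, and the degree $n$ map $u:C\to\PP^1$ is totally ramified at its $(r+1)b$ branch points. The genus $g$ of $C$ satisfies $2g=(n-1)((r+1)b-2)$, whence
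\begin{align}
\label{genus}
d\geq2g+n.
\end{align}
The fiber of $C$ over $u=0$ consists of $n$ rational points $P_1,\ldots,P_n$.

By the Chevalley--Weil theorem, there is a finite set $S$ of places of $\Q$, containing $\infty$, such that $\Q(Q)/\Q(\pi(Q))$ is unramified outside $S$ for all $Q\in\tilde C(\Qbar)$. The field $\Q(\tilde C)$ embeds in $\Q((u))$ over $\Q(u)$, and an algebraic Laurent series converges near $0$ at every place. So there is an $\epsilon>0$ with the following property.
\begin{itemize}
\item[$(*)$] If $v\in S$, $K/\Q_v$ is finite, and $u_0\in K$ satisfies $|u_0|_v<\epsilon$, then the fiber of $\tilde C$ over $u_0$ consists of $n^{r+1}$ points defined over $K$.
\end{itemize}

Write $r_1=m_1n+e_1$ and $r_2=m_2n+e_2$ with $0\leq e_1,e_2<n$. Define
\begin{align*}
E&=(P_1+\cdots+P_{e_1})+2(P_1+\cdots+P_{e_2}),\\
D&=(m_1+2m_2)(P_1+\cdots+P_n)+E,
\end{align*}
so that $\deg D=d$, and let $V=H^0(C,\OO(D))$. For a prime $q\in S$, let $W_q\subset V\otimes\Q_q$ be the set of nonzero sections all of whose zeros satisfy $|u|_q<\epsilon$. This set is open, and it contains a section with divisor $D$. Let $W_\infty\subset V\otimes\R$ be the open set of sections with $d$ distinct zeros, of which exactly $r_1$ are real, the real zeros satisfying $|u|<\epsilon$.

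We claim that $W_\infty$ is nonempty. Choose a squarefree $h\in\R[u]$ of degree $m_1+2m_2$ that does not vanish at $0$ or at any branch point, and that has exactly $m_1$ real roots, all in $(-\epsilon,\epsilon)$. Some $\sigma_0\in V\otimes\R$ has divisor equal to $E$ plus the divisor of zeros of $h(u)$ on $C$. The latter divisor is reduced, and by $(*)$ it has exactly $m_1n$ real points. By \eqref{genus} and Riemann--Roch, sections can take arbitrary values at $P_1,\ldots,P_n$. So there is a $\sigma_1\in V\otimes\R$, vanishing at no $P_i$, such that $\sigma_0/\sigma_1\geq0$ at the real points near each point of multiplicity $2$ in $E$. For small $\lambda>0$, the section $\sigma_0+\lambda\sigma_1$ has distinct zeros. Near a point of multiplicity $1$ or $3$ in $E$ it has exactly one real zero, and near a point of multiplicity $2$ it has none. Exactly $e_1$ points have odd multiplicity in $E$. The number of real zeros is therefore $m_1n+e_1=r_1$, which proves the claim.

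By weak approximation, some $\sigma\in V$ lies in $W_v$ for all $v\in S$. Its divisor is reduced, and $D$ is very ample by \eqref{genus}. Hence, for a general $\sigma'\in V$, the sections $\sigma$ and $\sigma'$ span a Lefschetz pencil. That is, $\phi=\sigma/\sigma'$ has degree $d$, and every fiber of $\phi$ has at least $d-1$ points. The geometric monodromy group of $\phi$ is transitive and generated by transpositions, so it is $S_d$.

Let $U_v$ be the set of $t\in\Q_v$ with $\sigma-t\sigma'\in W_v$. This is an open neighborhood of $0$. Let $Q\in\tilde C(\Qbar)$, $P=\pi(Q)$, and $k=\Q(P)$, and suppose that $t=\phi(P)$ is rational. For $t$ outside a thin set, $k$ has degree $d$ and Galois closure of group $S_d$, and $\Q(Q)/k$ is Galois with group $A$. Suppose also that $t\in U_v$ for all $v\in S$. Then $k$ has signature $(r_1,r_2)$, and by $(*)$ every real or finite place of $k$ above $S$ splits completely in $\Q(Q)$. Thus $\Q(Q)/k$ is unramified at all places, and class field theory gives $\rk_n\Cl(k)\geq r$. By Corollary \ref{count}, infinitely many fields $k$ arise in this way.
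\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{large}}
\label{sfinal}

It remains to compare the ranks we have obtained with \eqref{GSineq}.

\begin{proof}[Proof of Theorem \ref{main}]
Corollary \ref{ranks} with $d=9$ provides the stated number of totally real fields $k$ of degree $9$ with $(\Z/n\Z)^8\subset\Cl(k)$. Let $p$ be a prime dividing $n$. Since $p$ is odd and $k$ is real, $\delta=0$. Therefore
\begin{align*}
\rk_p\Cl(k)\geq8=2+2\sqrt9,
\end{align*}
and \eqref{GSineq} holds.
\end{proof}

The row $d=10$ gives the corresponding statement in degree $10$ for all $n>1$, even or odd, because $9>2+2\sqrt{11}$.

\begin{proof}[Proof of Theorem \ref{large}]
Apply Theorem \ref{linear} with $n=p$ and $r=\lfloor d/p^2\rfloor-1$. Since $d\geq6p^4$, we have
\begin{align*}
r\geq\frac{d}{p^2}-2\geq\sqrt{6d}-2.
\end{align*}
The function $\sqrt{6d}-2\sqrt{d+1}$ is increasing, and it exceeds $4$ at $d=96$. As $d\geq6p^4\geq96$, it follows that $r\geq2+2\sqrt{d+1}$. Since $r_1+r_2+\delta\leq d+1$, all the fields given by Theorem \ref{linear} satisfy \eqref{GSineq}.
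\end{proof}

\end{document}
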